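\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QE}{\mathrm{Q}_{\mathrm{E}}}
\newcommand{\Rq}{\mathrm{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title{One More Query, No More Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum algorithm making $t$ queries to $N$ bits can be simulated with $O_t(N^{1-1/(2t)})$ randomized queries. Girish and Servedio (ITCS 2026) asked whether \emph{exact} quantum algorithms, which never err, can reach this limit. Ye recently reached $N^{1-\varepsilon}$, with a number of exact queries exponential in $1/\varepsilon$. We answer the question up to one query. For every $t$, we give a partial Boolean function that is computed exactly with $t+1$ quantum queries and requires $\widetilde\Omega(N^{1-1/(2t)})$ randomized queries, even from adaptive algorithms.
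\end{abstract}

\section{Introduction}

Some of the earliest quantum speedups can be obtained with no error at all, Simon's problem being a well-known example~\cite{BH97}. This suggests two questions. How large can a quantum speedup be? And how much of it survives if the algorithm must be right with certainty? Both can be studied unconditionally in the query model. For a partial Boolean function $F$ on $N$ bits, let $\Rq(F)$ be the number of queries that a randomized algorithm needs to compute $F$ with error $1/3$, and let $\QE(F)$ be the number that a quantum algorithm needs to compute it with error zero.

Work on the first question centers on the $k$-fold Forrelation problem of Aaronson and Ambainis~\cite{AA18}. Every $t$-query quantum algorithm can be simulated with $O_t(N^{1-1/(2t)})$ randomized queries~\cite{AA18,BGGS21}. Following Tal~\cite{Tal20}, Bansal and Sinha~\cite{BS21} and Sherstov, Storozhenko and Wu~\cite{SSW23} showed that this exponent is attained. Their $t$-query algorithms, however, succeed only with probability $1/2+2^{-O(t)}$.

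Girish and Servedio~\cite[Section~1.3]{GS26} asked whether exact algorithms can attain the same separation, and proposed the extremal version of $k$-fold Forrelation as a candidate. For one exact query they proved a lower bound of $\widetilde\Omega(N^{1/4})$, which Canonne, Chen and Mestre~\cite{CCM26} raised to $N^{1/2-o(1)}$ against non-adaptive algorithms. Oral and Podder~\cite{OP26} gave a hard problem with an exact three-query algorithm, whose randomized complexity is $O(\sqrt N)$. Ye~\cite{Ye26} then passed the square root, with $\QE(F)=O_\varepsilon(1)$ and $\Rq(F)=\Omega_\varepsilon(N^{1-\varepsilon})$. That construction amplifies the gap $2^{-5k}$ of~\cite{BS21} for $k=\lceil4/\varepsilon\rceil$, so its query count is exponential in $1/\varepsilon$.

We show that a single query pays for exactness.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:informal}
For every $t\ge1$ there is a partial Boolean function $F$ on $N$ bits with $\QE(F)\le t+1$ and $\Rq(F)=\widetilde\Omega(N^{1-1/(2t)})$.
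\end{theorem}

\paragraph{How close is this to the final answer?}
Together with the simulation of~\cite{BGGS21}, the theorem determines the price of every exponent to within one query.

\begin{corollary}
For $0<\varepsilon\le1/2$, the least number of exact quantum queries that suffices for some family of partial functions with $\Rq(F)\ge N^{1-\varepsilon-o(1)}$ is either $\lceil1/(2\varepsilon)\rceil$ or $\lceil1/(2\varepsilon)\rceil+1$.
\end{corollary}

We do not decide between the two values. Our function is also not extremal $k$-fold Forrelation, so the conjecture of~\cite{GS26} about that particular problem remains open. As in~\cite{Tal20,SSW23}, the algorithm uses fixed gates whose existence is proved by a random choice.

\paragraph{Notation.}
Input bits are $\pm1$. We fix $t$ and put $k=2t$. The dimension $M$ is a power of $4$ that is sufficiently large in terms of $k$. For a sufficiently large absolute constant $c_0$, let
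\begin{equation}\label{eq:params}
L=\log_2M,\quad P=L^4,\quad \delta=L^{-c_0k},\quad q=\lfloor\delta M^{1-1/k}\rfloor,\quad j_0=\lfloor\delta M/8\rfloor,\quad m_0=8j_0 .
\end{equation}
Note that $qP=o(j_0)$. Constants in $O(\cdot)$ are absolute unless subscripted, and $o(1)$ refers to $M\to\infty$. We write $[x]$ for the real number $x$ clipped to the interval from $-M$ to $M$ and then rounded toward zero to a multiple of $2^{-P}$.

\subsection{Overview}

\paragraph{Exact duals and two copies.}
Our plan resembles that of Canonne, Chen and Mestre~\cite{CCM26}, who build on~\cite{GS26}. They draw one oracle at random and \emph{define} the other as its exact dual, up to a secret sign $s$, so that the promise holds identically. They then show that, for either sign, the transcript is close to a reference distribution in which the tie between the oracles has been cut. The proof is a second moment calculation with two independent copies of the hidden randomness. They work with one transform, and we work with a chain of transforms.

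\subsubsection{The Hard Instances}\label{sec:construction}

Let $e=(1,\dots,1)/\sqrt M$. We use three random choices.
\begin{enumerate}
\item Independent Haar-random matrices $U_1,\dots,U_{k-1}\in\SO(M)$. They are fixed once and for all, and every algorithm knows them.
\item Independent uniform diagonal sign matrices $D=(D_1,\dots,D_{k-1})$.
\item A radius $R$, uniform between $\sqrt M$ and $\sqrt M+2^{-P}$. It is random only for analytic convenience.
\end{enumerate}
Given $s\in\{\pm1\}$, the \emph{dual} of $D$ is
\begin{equation}\label{eq:dual}
w=s\,R\,u(D),\qquad\text{where}\quad u(D)=U_{k-1}D_{k-1}\cdots U_1D_1e .
\end{equation}
For fixed $U=(U_1,\dots,U_{k-1})$, let $\mu_s$ be the law of $(D,w)$. The reference distribution $\rho$ keeps $D$ uniform and makes $w$ an independent standard Gaussian vector.

The Boolean input has three parts: the signs $D$, a string $b(w)$ that describes $w$ to high precision, and a \emph{sealed} string $c$ that holds all the rounding errors.

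\paragraph{What is new, and why three parts?}
In~\cite{GS26,CCM26} the dual is Boolean because the first oracle is a bent function. Our dual is far from Boolean. We write it down in digits, from which three queries rebuild the corresponding quantum state. The exact algorithms of~\cite{OP26,Ye26} apply amplitude amplification to the whole computation, which triples its cost. We apply it to this last step alone, which adds only two queries to the chain.

Finitely many digits do not give an exact state, and the true rounding errors might reveal $s$. Since these errors are tiny, we can store them in a secret sharing scheme over the integers. A quantum query applies the linear decoding map of the scheme, while $q$ classical queries learn almost nothing.

\subsubsection{Outline of the proof}

The signs produce a state $\psi\approx u(D)$ with $k-1$ queries, and the strings $b(w)$ and $c$ produce exactly $s\psi$ with three queries. Meeting in the middle recovers $s$ with $(k+2)/2=t+1$ queries.

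For the lower bound, the sealed string can be ignored. What remains is a decision tree that reads signs and rounded entries of $w$. We expand it in the orthonormal basis of $\rho$, as in the Fourier approach of~\cite{Tal20,SSW23}. To bound the coefficients of $\mu_s$ we run two independent copies of $D$ through the same $U$. On each space of spherical harmonics, the second moment splits into one factor per layer. A layer in which the coefficient involves a set $S$ of signs contributes about $(j/M)^{(j+|S|)/2}$ in harmonic degree $j$, and these factors multiply to give the exponent $1-1/k$. Hypercontractivity makes the bounds hold for all coefficients at once. High degrees, which carry the fine digits of $w$, are handled by a union bound over all possible leaves.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard tools. Sections~\ref{sec:writing}--\ref{sec:algorithm} construct the exact algorithm, Sections~\ref{sec:copies}--\ref{sec:high} prove the lower bound, and Section~\ref{sec:together} combines them.

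\section{Preliminaries}\label{sec:prelim}

\subsection{Queries}

A \emph{phase query} is an operator, diagonal in a fixed orthonormal basis, each of whose diagonal entries is $1$ or a specified input bit. It is its own inverse and costs one standard quantum query. A \emph{circuit} is a product of phase queries and input-independent orthogonal matrices.

\begin{lemma}[{\cite{AA18}}]\label{lem:halve}
If a circuit $W$ has $2\tau$ phase queries, then $\tau$ quantum queries determine $s$ with certainty on all inputs for which $W|0\rangle=s|0\rangle$ with $s\in\{\pm1\}$.
\end{lemma}
\begin{proof}
Write $W=W_2W_1$, where each factor has $\tau$ queries. Prepare a control qubit in the state $|+\rangle$, and apply $W_1$ on one branch and $W_2^{-1}$ on the other. Two phase queries on different branches form one phase query. Since $W_2^{-1}|0\rangle=sW_1|0\rangle$, the control qubit ends in the state $(|0\rangle+s|1\rangle)/\sqrt2$.
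\end{proof}

\begin{theorem}[{\cite{SSW23}}]\label{thm:ssw}
If $T\colon\{\pm1\}^n\to\{0,1\}$ is a decision tree of depth at most $q$ and $\ell\ge1$, then
\[
\sum_{|S|=\ell}|\widehat T(S)|\le 2^{O(\ell)}\sqrt{\binom q\ell(1+\log n)^{\ell-1}} .
\]
\end{theorem}

\subsection{Spherical harmonics and Hermite polynomials}

The following facts on harmonics are standard; see~\cite{AH12}. Let $H_j$ be the space of harmonic homogeneous polynomials of degree $j$ on $\R^M$. Its dimension satisfies $d_j\ge\binom{M+j-2}{j}$. Let $\varrho_j$ be the action of the orthogonal group on $H_j$. These representations are absolutely irreducible and pairwise inequivalent under $\SO(M)$. Let $\Pi_j$ be the projection onto $H_j$, applied on each sphere centered at the origin. It is an orthogonal projection in $L^2$ of every rotation-invariant measure.

Let $G_j$ be the associated Gegenbauer polynomial of degree $j$, normalized by $G_j(1)=1$. For unit vectors $x,x'$, a function $f$ in $L^2$ of the unit sphere, an orthogonal matrix $O$, and a Haar-random $V\in\SO(M)$, the addition formula and Schur's lemma give
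\begin{align}
\E\,f(Vx)f(Vx')&=\sum_j\|\Pi_jf\|^2\,G_j(\langle x,x'\rangle),\label{eq:funk}\\
\E\,G_j(\langle Vx,OVx'\rangle)&=\frac{\tr\varrho_j(O)}{d_j}\,G_j(\langle x,x'\rangle).\label{eq:schur}
\end{align}
If $\xi$ is a coordinate of a uniform unit vector in $\R^{M-1}$, Laplace's formula states that
\begin{equation}\label{eq:laplace}
G_j(\theta)=\E\big(\theta+\mathrm i\sqrt{1-\theta^2}\,\xi\big)^j\qquad(|\theta|\le1).
\end{equation}

Let $\gamma$ be the standard Gaussian measure on $\R^M$, let $h_\beta$ be its orthonormal Hermite polynomials, and let $\mathcal C_m$ be the span of those with $|\beta|=m$. We have $\|h_\beta\|_p\le p^{|\beta|/2}$ for $p\ge2$, and $\|\nabla f\|_\gamma^2=m\|f\|_\gamma^2$ for $f\in\mathcal C_m$~\cite{Jan97}.

The map $h_\beta\mapsto x^\beta/\sqrt{\beta!}$ identifies $\mathcal C_m$ with the homogeneous polynomials of degree $m$, and it commutes with rotations. In the resulting inner product on polynomials, the Laplacian $\Delta$ is adjoint to multiplication by $|x|^2$. Moreover $\mathcal C_m=\bigoplus_r|x|^{2r}H_{m-2r}$, and $\Pi_{m-2r}$ projects onto the $r$th summand.

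A function of few variables has little weight on harmonics of low degree.

\begin{lemma}\label{lem:types}
Let $f\in\mathcal C_m$ depend on at most $d$ variables, and let $j\le n\le m$ have the same parity. Then
\[
\|\Pi_jf\|_\gamma^2\le\|f\|_\gamma^2\prod_{i=n+2,n+4,\dots,m}\frac{i(i+d)}{(i-j)(i+j+M-2)} .
\]
If $\Pi_jh_\beta\ne0$ and $|\beta|=j+2r$, then $|\supp\beta|\le j+r$.
\end{lemma}
\begin{proof}
We work with homogeneous polynomials. The operator $|x|^2\Delta$ acts on $|x|^{i-j}H_j$ as the scalar $(i-j)(i+j+M-2)$. Hence $\|\Delta g\|^2=(i-j)(i+j+M-2)\|g\|^2$ on that space. The same formula in dimension $d$ gives $\|\Delta g\|^2\le i(i+d)\|g\|^2$ for every homogeneous $g$ of degree $i$ in $d$ variables. Since $\Delta$ commutes with $\Pi_j$, we have $\|\Delta^{(m-n)/2}\Pi_jf\|\le\|\Delta^{(m-n)/2}f\|$. This proves the first claim.

If $\Pi_jh_\beta\neq0$, then $\Delta^rx^\beta\ne0$, so $\sum_i\lfloor\beta_i/2\rfloor\ge r$. Therefore $|\supp\beta|\le\sum_i\lceil\beta_i/2\rceil\le|\beta|-r$.
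\end{proof}

Let $\sigma$ be the law of $Ru$, where $R$ is the radius of Section~\ref{sec:construction} and $u$ is an independent uniform unit vector.

\begin{lemma}\label{lem:shell}
Every $f\in L^2(\gamma)$ satisfies $\|f\|_\sigma^2\le O(2^P)\|f\|_\gamma^2$. Every $f\in\mathcal C_m$ satisfies $\|f\|_\sigma^2\le O(1+\sqrt m)\|f\|_\gamma^2$.
\end{lemma}
\begin{proof}
Between $\sqrt M$ and $\sqrt M+2$, the density of the norm of a standard Gaussian vector is at least an absolute constant. The density of $R$ is $2^P$, which gives the first bound. For the second, use
\[
f(Ru)^2\le\int_R^{R+1}\big(f^2+2|f|\,|\nabla f|\big)(yu)\,dy .
\]
Averaging and applying Cauchy--Schwarz gives $\|f\|_\sigma^2=O(\|f\|_\gamma^2+\|f\|_\gamma\|\nabla f\|_\gamma)$.
\end{proof}

\begin{lemma}\label{lem:hyper}
Let $f$ be a function on $\SO(M)^{k-1}$ that is a polynomial of degree at most $m\le M$ in the entries of each factor. Then $\|f\|_p\le p^{3km}\|f\|_2$ for all $p\ge2$.
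\end{lemma}
\begin{proof}
In the Hilbert--Schmidt metric, $\SO(M)$ and its powers have Ricci curvature $(M-2)/4$~\cite{Mec19}. By the theorems of Bakry--\'Emery and Gross~\cite[Chapter~5]{BGL14}, the heat semigroup at time $\tau$ is a contraction from $L^2$ to $L^p$ when $e^{(M-2)\tau/2}=p-1$.

On $(\R^M)^{\otimes n}$, the negative Laplacian of $\SO(M)$ acts as $n(M-1)/2+\sum_{a<b}(X_{ab}-Y_{ab})$. Here $X_{ab}$ swaps two tensor factors, and $Y_{ab}$ is $M$ times an orthogonal projection. Its eigenvalues are therefore at most $nM$ for $n\le M$. So $f$ lies in a sum of eigenspaces with eigenvalues at most $kmM$, and
\[
\|f\|_p\le e^{\tau kmM}\|f\|_2=(p-1)^{2kmM/(M-2)}\|f\|_2 .\qedhere
\]
\end{proof}

\section{Main result: \texorpdfstring{$t+1$ Exact Queries versus $N^{1-1/(2t)}$}{t+1 Exact Queries}}

\subsection{Statement and plan}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $t\ge1$ and all $N$ sufficiently large in terms of $t$, some partial Boolean function $F$ on $N$ bits satisfies
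\[
\QE(F)\le t+1\qquad\text{and}\qquad\Rq(F)\ge\frac{N^{1-1/(2t)}}{(\log N)^{Ct}} .
\]
\end{theorem}

We first construct the strings $b(w)$ and $c$, and show that the algorithm is exact for every choice of $U$. We then show that, for most $U$, no decision tree of depth $q$ distinguishes $\mu_s$ from $\rho$.

\subsection{How to write down a state}\label{sec:writing}

Preparing a state from a classical oracle with few queries is the state synthesis problem~\cite{INNRY22}. Like Rosenthal~\cite{Ros24}, we use a linear combination of sign vectors followed by amplitude amplification~\cite{BHMT02}. We need a version that is exact, and in which the description is local.

\begin{definition}[Cost]
A linear map $\Lambda$ has \emph{cost at most $a$} if $\Lambda b=A(\varphi\odot b)$ for all $b$, where $\|\varphi\|_2\le1$, $\|A\|\le a$, and $\odot$ is the entrywise product.
\end{definition}

Suppose that maps $\Lambda_i$ act on disjoint sets of bits and have costs at most $a_i$. We use three rules.
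\begin{itemize}
\item Their sum has cost at most $a=\sum_ia_i$. To see this, scale $\varphi_i$ by $\sqrt{a_i/a}$ and $A_i$ by the reciprocal. In particular, the cost of a map is at most the sum of the norms of its columns.
\item Their direct sum has cost at most $a=(\sum_ia_i^2)^{1/2}$. Here scale $\varphi_i$ by $a_i/a$ and $A_i$ by the reciprocal.
\item Composing $\Lambda_i$ with a matrix $\Theta$ on the left gives cost at most $\|\Theta\|a_i$.
\end{itemize}

\begin{lemma}[Three queries]\label{lem:three}
If $\Lambda$ has cost at most $2$, there is a circuit $W$ with three phase queries such that $W|0\rangle=\Lambda b$ for every sign vector $b$ with $\|\Lambda b\|_2=1$.
\end{lemma}
\begin{proof}
We may assume $\|\varphi\|_2=1$. Let $V$ prepare $\varphi$, query $b$, and apply an orthogonal extension of the isometry $x\mapsto(\frac12Ax,(\Id-\frac14A^TA)^{1/2}x)$. Let $\Pi$ project onto the first component. Put $v=V|0\rangle$ and $g=\Pi v=\frac12\Lambda b$, so that $\|g\|_2=1/2$. Define
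\[
W=-V(\Id-2|0\rangle\langle0|)V^{-1}(\Id-2\Pi)V .
\]
Since $\langle v,v-2g\rangle=1/2$, we get $W|0\rangle=-(\Id-2vv^T)(v-2g)=2g$.
\end{proof}

Let $B$ be the power of $4$ with $L^2\le B<4L^2$, and cut the $M$ coordinates into blocks of size $B$. Call $w$ \emph{spread} if each of its blocks has norm at most $1.05\sqrt B$. The next lemma uses a Kashin-type representation~\cite{LV10} within each block.

\begin{lemma}[Digits]\label{lem:digits}
There are a linear map $\Lambda$ of cost at most $15/8$, with entries in $2^{-2P}\Z$, and strings $b(w)$ of length $O(ML^6)$, with the following properties. Each bit of $b(w)$ depends only on the values $[w_i]$ in one block. If $w$ is spread, then $\|\Lambda b(w)-w/\sqrt M\|_2\le3\cdot2^{-P}$.
\end{lemma}
\begin{proof}
Take a list $\omega_1,\dots,\omega_{B'}\in\{\pm1\}^B$ such that a uniform member has $4$-wise independent unbiased coordinates, where $B'=O(B^2)$ is a power of two~\cite{ABI86}. For a unit vector $z$, the variable $Y=\langle\omega_a,z\rangle$ has $\E Y^2=1$ and $\E Y^4\le3$. H\"older's inequality gives $\E|Y|\ge1/\sqrt3$. Now $\E|Y|$ is the support function, in direction $z$, of the convex set
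\[
\Big\{\tfrac1{B'}\textstyle\sum_a\tau_a\omega_a:\ |\tau_a|\le1\text{ for all }a\Big\}.
\]
This set therefore contains the ball of radius $1/\sqrt3$. It is also contained in the unit ball, since $\E|Y|\le1$.

Put $\alpha=\frac{15}8\sqrt{B/M}$. On each block, let $\Lambda$ act by
\[
(b_{a,l})\longmapsto\frac{\alpha}{B'}\sum_{a\le B'}\sum_{l=1}^P2^{-l}b_{a,l}\,\omega_a .
\]
Take $\varphi_{a,l}=(2^{-l}/B')^{1/2}$, and let $A$ have columns $\alpha\varphi_{a,l}\omega_a$. Then $AA^T\preceq\alpha^2\Id$, so this map has cost at most $\alpha$. The direct sum over the blocks has cost at most $15/8$.

Since $1.05<15/(8\sqrt3)$, each rounded block of a spread $w$, divided by $\sqrt M$, equals $\frac\alpha{B'}\sum_a\tau_a\omega_a$ for some $|\tau_a|\le1$. Choose the bits so that $|\tau_a-\sum_l2^{-l}b_{a,l}|\le2^{-P}$. For a rounded block with no such representation, choose them arbitrarily. The total error is at most $2^{-P}$ from rounding $w$, plus $\frac{15}82^{-P}$ from rounding the $\tau_a$.
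\end{proof}

\subsection{Hiding the rounding errors}

We need secret sharing in which decoding is linear over the reals and the shares have polylogarithmic length. We combine coset coding~\cite{OW84} with a cascade of expander codes in the style of~\cite{LMSS01}. Its erasure decoder never divides, so it works over $\Z$.

\begin{lemma}[Sealing]\label{lem:seal}
There is a linear map $\Sigma$ of cost $2^{O(L^3)}$ with the following property. For each $\zeta\in2^{-kP}\Z^{kM}$ with $\|\zeta\|_\infty\le1$, there is a distribution $\mathcal S_\zeta$ on strings of length $O_k(ML^5)$ such that:
\begin{enumerate}
\item $\Sigma c=\zeta$ for every $c$ in the support of $\mathcal S_\zeta$;
\item the acceptance probabilities of a decision tree of depth at most $q$ under $\mathcal S_\zeta$ and $\mathcal S_0$ differ by at most $1/M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pad $\zeta$ with zeros to length $n=2^g$, where $kM\le n<2kM$. Note that $g=O(L)$.

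\emph{The code.} We use the standard existence of expanders~\cite{SS96}. There are constants $d$ and $0<\delta_0<1$ such that, for every power of two $n'\ge1/\delta_0$, there is a bipartite graph with $n'$ left vertices of degree $d$ and $n'/2$ right vertices, in which each set $S$ of at most $\delta_0n'$ left vertices has at least $3d|S|/4$ neighbors. At least $d|S|/2$ right vertices then have exactly one neighbor in $S$. So at least half the members of $S$ have a neighbor that is adjacent to no other member.

Let $A_i$ be the adjacency matrix of this graph for $n'=n/2^i$, or the zero matrix of the same shape if $n'<1/\delta_0$. Given $x_0\in\Z^n$, put $x_{i+1}=A_ix_i$. Let $Ex_0$ list each coordinate of $x_i$ exactly $2^i$ times, for $0\le i\le g$. Thus $E$ is an integer matrix with $n_1=n(g+1)$ rows and entries at most $n^g$.

Erase a set $Q$ of at most $\delta_0n$ positions of $Ex_0$. At most $\delta_0n/2^i$ coordinates of $x_i$ lose all their copies, and none do if $n/2^i<1/\delta_0$. Once $x_{i+1}$ is known, at least half of the missing coordinates of $x_i$ can be recovered, each as a signed sum of at most $n$ known values. After at most $g+1$ such rounds, $x_i$ is known. Working down from $i=g$, we obtain an integer matrix $Y_Q$ with entries $2^{O(g^3)}$ in absolute value such that
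\[
E^TY_Q=\Id,\qquad\text{and the rows of $Y_Q$ indexed by $Q$ vanish.}
\]

\emph{The shares.} Let $z=2^{kP}\zeta\in\Z^n$. Draw $y$ uniformly from $\{-K,\dots,K\}^{n_1}$, with $K$ chosen below, and put
\[
\mathrm{sh}(z,y)=Y_\emptyset z+(\Id-Y_\emptyset E^T)y .
\]
Then $E^T\mathrm{sh}(z,y)=z$. The vector $v_Q=(Y_\emptyset-Y_Q)z$ lies in the kernel of $E^T$. Hence
\[
\mathrm{sh}(z,y)=Y_Qz+\mathrm{sh}(0,y+v_Q),
\]
and the first term vanishes on $Q$. Let $K_0=2^{kP+O(g^3)}$ be an integer bounding $\|v_Q\|_\infty$ for all $Q$ and $z$, and take $K=nn_1K_0$.

Consider a tree that reads at most $q\le\delta_0n$ whole shares, and one of its leaves, with query set $Q$. Call $y$ \emph{interior} if $\|y\|_\infty\le K-K_0$. If an interior $y$ reaches this leaf with secret $0$, then $y-v_Q$ is in the box and reaches it with secret $z$. So the probability of each leaf under $z$ is at least the probability, under $0$, that the leaf is reached and $y$ is interior. The two leaf distributions are therefore within total variation distance $\Pr[y\text{ is not interior}]\le n_1K_0/K=1/n$.

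\emph{The bits.} Each share has absolute value $2^{kP+O(g^3)}$. Write it as $\sum_l2^l(c_l+c_l')/2$, using $kP+O(g^3)$ pairs of signs chosen by a fixed rule. Let $\Sigma$ evaluate these sums, apply $2^{-kP}E^T$, and discard the padding. The norms of its columns sum to $2^{O(g^3)}$.
\end{proof}

\subsection{The exact algorithm}\label{sec:algorithm}

The entries of $U_l$ are irrational, so errors that pass through them have no finite description. We therefore use a dyadic contraction in place of $U_l$, and send the lost amplitude to a separate register.

Let $\widetilde U_l$ be the matrix $(1-M2^{-P})U_l$ with its entries rounded to multiples of $2^{-P}$. Then $\|\widetilde U_l\|\le1$ and $\|\widetilde U_l-U_l\|\le2M2^{-P}$. Put
\[
J_l=(\Id-\widetilde U_l^T\widetilde U_l)^{1/2},\qquad\eta=2^{-P/4} .
\]
We have $\|J_l\|^2\le4M2^{-P}$, so $\|J_l\|\le\eta$. Starting from $y_0=e$, define $z_l=D_ly_{l-1}$ and $y_l=\widetilde U_lz_l$. For a spread $w$ as in~\eqref{eq:dual}, the \emph{error vector} is
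\[
\zeta=\big(\eta^{-1}(sy_{k-1}-\Lambda b(w)),\ sz_1,\dots,sz_{k-1}\big).
\]
Its entries lie in $2^{-kP}\Z$. They are at most $1$ in absolute value, because $\|z_l\|_2\le1$ and
\[
\|sy_{k-1}-\Lambda b(w)\|_2\le(2kM+4)2^{-P}\le\eta .
\]
An \emph{instance with sign $s$} is a string $(D,b(w),c)$, where $w$ is spread and given by~\eqref{eq:dual}, and $c$ is in the support of $\mathcal S_\zeta$. Its length is $O_k(ML^6)$.

\begin{lemma}\label{lem:exact}
For every $U$, some quantum algorithm with $t+1$ queries outputs $s$ with certainty on every instance with sign $s$.
\end{lemma}
\begin{proof}
View $\R^{kM}$ as a main copy of $\R^M$ together with $k-1$ spare copies. Prepare $e$ in the main copy. For $l=1,\dots,k-1$, query $D_l$ on the main copy. Then apply an orthogonal extension of the isometry $z\mapsto(\widetilde U_lz,J_lz)$ to the main copy and the $l$th spare copy. This circuit $V$ has $k-1$ queries and prepares the unit vector
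\[
\psi=(y_{k-1},J_1z_1,\dots,J_{k-1}z_{k-1}).
\]
Let $\Theta=\operatorname{diag}(\eta\,\Id,J_1,\dots,J_{k-1})$. By the definition of $\zeta$,
\[
s\psi=(\Lambda b(w),0,\dots,0)+\Theta\Sigma c .
\]
The right-hand side is a fixed linear map applied to $(b(w),c)$. Its cost is at most $15/8+\eta2^{O(L^3)}\le2$, since $\eta=2^{-L^4/4}$. Lemma~\ref{lem:three} gives a circuit $W$ with three queries and $W|0\rangle=s\psi$. Embed the two circuits in a common space, identifying their initial states and their output spaces. Then $W^{-1}V|0\rangle=s|0\rangle$, and $W^{-1}V$ has $k+2=2t+2$ queries. Apply Lemma~\ref{lem:halve}.
\end{proof}

\subsection{Two copies of the signs}\label{sec:copies}

We turn to the lower bound. An \emph{ideal tree} is a decision tree $T(D,w)\in\{0,1\}$ of depth at most $q$, each of whose queries returns a diagonal entry of some $D_l$ or a value $[w_i]$. Replacing $w$ by $-w$ preserves both the class of ideal trees and the distribution $\rho$. So it suffices to study $\mu=\mu_{+1}$.

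For $S=(S_1,\dots,S_{k-1})$, let $\chi_S(D)$ be the product of the diagonal entries of $D_l$ indexed by $S_l$, over all $l$. For a single set $S$ and a single uniform sign matrix $D$, define
\[
\kappa_j(S)=\E\big[\chi_S(D)\,G_j(\tr D/M)\big],\qquad
\lambda_j(S)=\E\big[\chi_S(D)\,\tr\varrho_j(D)/d_j\big].
\]

\begin{lemma}[One factor per layer]\label{lem:copies}
Let $f$ be square-integrable on every sphere centered at the origin. Then
\[
\E_U\Big(\E_\mu[\chi_S(D)f(w)]\Big)^2\le\sum_j\|\Pi_jf\|_\sigma^2\,|\kappa_j(S_1)|\prod_{l=2}^{k-1}|\lambda_j(S_l)| .
\]
\end{lemma}
\begin{proof}
By Jensen's inequality, we may fix $R$ and average over it at the end. With an independent copy $D'$ of $D$, the left-hand side becomes
\[
\E_{D,D'}\Big[\chi_S(DD')\,\E_U\,f(Ru(D))f(Ru(D'))\Big].
\]
Average over $U_{k-1}$ using~\eqref{eq:funk}. Then average over $U_{k-2},\dots,U_1$ in turn using~\eqref{eq:schur}. The inner expectation equals
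\[
\sum_j\|\Pi_jf(R\,\cdot)\|^2\;G_j\big(\langle D_1e,D_1'e\rangle\big)\prod_{l=2}^{k-1}\frac{\tr\varrho_j(D_lD_l')}{d_j},
\]
and this series converges absolutely. The matrices $D_lD'_l$ are independent and uniform, and $\langle D_1e,D_1'e\rangle=\tr(D_1D_1')/M$. Averaging over them gives the claim.
\end{proof}

\begin{lemma}\label{lem:factors}
The numbers $|\kappa_j(S)|$ and $|\lambda_j(S)|$ are at most $1$, and both vanish if $|S|>j$. Moreover:
\begin{enumerate}
\item if $1\le m\le m_0$, $j\le m$ and $x=m/M$, both are at most $2^{O(m)}x^{(j+|S|)/2}$;
\item if $j>j_0$, then $|\kappa_j(S)|\le5\cdot2^{-j_0/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\E[\chi_S(D)\varrho_j(D)]$ projects onto the polynomials in $H_j$ that are odd in the variables of $S$ and even in the others. So $0\le\lambda_j(S)\le1$, and $\lambda_j(S)$ vanishes unless $i=(j-|S|)/2$ is a nonnegative integer. In that case, under the hypotheses of item~1, the number of monomials of degree $j$ with this parity pattern is
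\[
\binom{M+i-1}{i}\le(2/x)^i\,\frac{m^i}{i!}\le(2e)^mx^{-i}.
\]
Also $d_j\ge(M-1)^j/j!\ge(2x)^{-j}$. The quotient is at most $2^{O(m)}x^{j-i}$, as claimed.

Put $\theta=\tr D/M$. The numbers $\kappa_j(S)$ are the Fourier coefficients of $G_j(\theta)$. This is a symmetric polynomial of degree at most $j$ in the signs, and it is bounded by $1$ by~\eqref{eq:laplace}. Parseval's identity and~\eqref{eq:laplace} give
\[
\binom M{|S|}\kappa_j(S)^2\le\E\,G_j(\theta)^2\le\E(\theta^2+\xi^2)^j\le2^{O(m)}x^j .
\]
The last step uses that the $2j$th moments of $\theta$ and $\xi$ are at most $(2j/(M-1))^j$. Since $\binom M{|S|}\ge x^{-|S|}$ for $|S|\le m$, item~1 follows.

Finally, $|\theta|$ and $|\xi|$ are both at most $1/2$ except with probability $4e^{-(M-1)/8}$. So~\eqref{eq:laplace} gives $\E|G_j(\theta)|\le2^{-j/2}+4e^{-(M-1)/8}$, which proves item~2.
\end{proof}

\subsection{Low degrees, where the exponent comes from}\label{sec:low}

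For $a=(S,\beta)$, put $h_a(D,w)=\chi_S(D)h_\beta(w)$. These functions form an orthonormal basis of $L^2(\rho)$. We call $m=|\beta|$ the \emph{degree} of $a$. Its \emph{level} is $\ell=\sum_l|S_l|+|\supp\beta|$, the number of positions that it involves. Write
\[
\widehat\mu(a)=\E_\mu h_a,\qquad\widehat T(a)=\E_\rho[Th_a].
\]
The function $h_\beta(Ru(D))$ has degree at most $m$ in each $D_l$. Hence $\widehat\mu(a)=0$ unless $|S_l|\le m$ for all $l$, and in that case $\ell\le km$.

\begin{lemma}\label{lem:coeff}
With probability $1-o(1)$ over $U$, every $a$ of degree $1\le m\le m_0$ and level $\ell$ satisfies
\[
\widehat\mu(a)^2\le L^{O(km)}\,(m/M)^{\max\{m/2,\ (1-1/k)\ell\}} .
\]
\end{lemma}
\begin{proof}
Put $x=m/M$, and apply Lemma~\ref{lem:copies} to $f=h_\beta$. A term of the sum can be nonzero only if $j=m-2r$ for an integer $r\ge0$, all $|S_l|\le j$, and $|\supp\beta|\le j+r$. Lemma~\ref{lem:types}, with $n=j$ and $d=m$, gives
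\[
\|\Pi_jh_\beta\|_\gamma^2\le\frac{(2m^2)^r}{2^rr!\,M^r}=x^r\,\frac{m^r}{r!}\le e^mx^r .
\]
Since $\Pi_jh_\beta\in\mathcal C_m$, Lemmas~\ref{lem:shell} and~\ref{lem:factors} bound the term by $2^{O(km)}x^\nu$, where
\[
\nu=r+\frac{(k-1)j+z}{2},\qquad z=\sum_l|S_l|\le(k-1)j .
\]
Clearly $\nu\ge r+j/2=m/2$. Since $\ell\le r+j+z$, we also have
\[
\nu-\Big(1-\frac1k\Big)\ell\ \ge\ \frac rk+\Big(\frac12-\frac1k\Big)\big((k-1)j-z\big)\ \ge\ 0 .
\]
Summing over $j$ gives $\E_U\widehat\mu(a)^2\le2^{O(km)}x^{\max\{m/2,(1-1/k)\ell\}}$.

The coefficient $\widehat\mu(a)$ is a polynomial of degree at most $m$ in each $U_l$. By Lemma~\ref{lem:hyper} with $p=L$ and Markov's inequality, $|\widehat\mu(a)|$ exceeds $4^{km}L^{3km}(\E_U\widehat\mu(a)^2)^{1/2}$ with probability at most $4^{-kmL}=M^{-2km}$. At most $(M+1)^{km}$ indices of degree $m$ have a coefficient that can be nonzero. A union bound over these indices and over $m\ge1$ finishes the proof.
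\end{proof}

The next lemma extends Theorem~\ref{thm:ssw} to real-valued answers by symmetrization.

\begin{lemma}\label{lem:tree}
Let $T$ be an ideal tree, let $m\ge1$ and $1\le\ell\le km$, and let $\mathcal A$ be the set of indices of degree $m$ and level $\ell$. Then
\[
\sum_{a\in\mathcal A}|\widehat T(a)|\le L^{O(km)}(q/\ell)^{\ell/2}.
\]
\end{lemma}
\begin{proof}
Draw $X^0,X^1$ independently from $\rho$, and draw $v$ uniformly from $\{0,1\}^{kM}$. Let $X^v$ take its $i$th position from $X^{v_i}$, so that $X^v$ has law $\rho$. For fixed $X=(X^0,X^1)$, the function $T_X(v)=T(X^v)$ is a Boolean decision tree of depth at most $q$.

Write $h_a$ as a product of univariate functions $h_{a,i}$ of mean zero, over the set $\supp a$ of its $\ell$ positions. The unused values $X_i^{1-v_i}$ are independent of each other and of $X^v$. Therefore
\[
\widehat T(a)=\E\Big[T(X^v)\prod_{i\in\supp a}\big(h_{a,i}(X_i^{v_i})-h_{a,i}(X_i^{1-v_i})\big)\Big]
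=\E\big[Z_a\,\widehat{T_X}(\supp a)\big],
\]
where $Z_a=\prod_{i\in\supp a}(h_{a,i}(X_i^0)-h_{a,i}(X_i^1))$. At most $2^m$ members of $\mathcal A$ have a given support. By Theorem~\ref{thm:ssw},
\[
\sum_{a\in\mathcal A}|\widehat T(a)|\le2^m\,O(L)^{\ell/2}\,(q/\ell)^{\ell/2}\;\E\max_{a\in\mathcal A}|Z_a| .
\]
We have $|\mathcal A|\le2^m(kM)^\ell$, and $\|Z_a\|_p\le2^\ell L^{m/2}$ for $p=L$. So the expected maximum is at most $|\mathcal A|^{1/L}2^\ell L^{m/2}\le L^{O(km)}$.
\end{proof}

\begin{lemma}\label{lem:low}
With probability $1-o(1)$ over $U$, every ideal tree $T$ satisfies
\[
\sum_{a:\ 1\le|\beta|\le m_0}|\widehat\mu(a)\widehat T(a)|=o(1).
\]
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:coeff}, and fix $m\le m_0$ and $\ell\le km$. Put $x=m/M\le\delta$. By the choice of $q$,
\[
(q/\ell)^\ell\,x^{(1-1/k)\ell}\le\delta^\ell(m/\ell)^\ell\le\delta^\ell e^m .
\]
The exponent in Lemma~\ref{lem:coeff} exceeds $(1-1/k)\ell$ by at least $\max\{0,m/2-\ell\}$. By Lemma~\ref{lem:tree}, the indices of degree $m$ and level $\ell$ thus contribute at most
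\[
L^{O(km)}\big(\delta^{\ell+\max\{0,m/2-\ell\}}\big)^{1/2}\le\big(L^{O(k)}\delta^{1/4}\big)^m .
\]
The implied constant does not depend on $c_0$. For $c_0$ large enough, the sum over $\ell\le km$ and $m\ge1$ is $o(1)$.
\end{proof}

\subsection{High degrees, where the digits are}\label{sec:high}

For a function $f$ of $w$, or of $(D,w)$, let $f^>$ denote $f$ minus the part of its Hermite expansion in $w$ of degree at most $m_0$.

\begin{lemma}\label{lem:high}
With probability $1-o(1)$ over $U$, every ideal tree $T$ satisfies $|\E_\mu T^>|=o(1)$.
\end{lemma}
\begin{proof}
A \emph{box} is the indicator $I(w)$ that at most $q$ of the values $[w_i]$ equal prescribed numbers. Fix a box $I$ and a tuple $S$ with $\sum_l|S_l|\le q$. Let $I_m$ be the component of $I$ in $\mathcal C_m$. It depends on at most $q$ variables.

Suppose that $j\le j_0$ and $m>m_0$ have the same parity. Apply Lemma~\ref{lem:types} to $I_m$ with $d=q$ and with $n\in\{4j_0,4j_0+1\}$ of that parity. For $i\ge4j_0$,
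\[
(i-j)(i+j+M-2)=i(i+M-2)-j(j+M-2)\ge i(i+M/2-2).
\]
So each factor in that lemma is at most $(i+q)/(i+M/2-2)\le1$. The factors with $i\le m_0$ are at most $1/2$, and there are at least $j_0$ of them. Hence $\|\Pi_jI_m\|_\gamma^2\le2^{-j_0}\|I_m\|_\gamma^2$. If the parities differ, then $\Pi_jI_m=0$. Summing over $m>m_0$ gives
\[
\|\Pi_jI^>\|_\gamma^2\le2^{-j_0}\qquad(j\le j_0).
\]

Now apply Lemma~\ref{lem:copies} and the first bound of Lemma~\ref{lem:shell}. We use the last display for $j\le j_0$. For $j>j_0$ we use item~2 of Lemma~\ref{lem:factors} and $\|I^>\|_\gamma\le1$. This gives
\[
\E_U\big(\E_\mu[\chi_SI^>]\big)^2\le O(2^P)\big((j_0+1)2^{-j_0}+5\cdot2^{-j_0/2}\big)\le2^{-j_0/3}.
\]
By Markov's inequality, $|\E_\mu[\chi_SI^>]|\le2^{-j_0/12}$ except with probability $2^{-j_0/6}$. A query has $2^{O(P)}$ possible answers, so there are $2^{O(qP)}=2^{o(j_0)}$ pairs $(I,S)$. With probability $1-o(1)$, the bound therefore holds for all of them.

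An ideal tree has $2^{o(j_0)}$ leaves, and the indicator of each leaf is an average of functions $\pm\chi_SI$. Summing over the accepting leaves gives $|\E_\mu T^>|\le2^{o(j_0)-j_0/12}$.
\end{proof}

\subsection{Assembling the pieces: proof of Theorem~\ref{thm:main}}\label{sec:together}

\begin{proof}
For each fixed $D$, the vector $u(D)$ is uniform on the unit sphere when $U$ is random. By concentration on the sphere and a union bound over the blocks, $w$ fails to be spread with probability at most $Me^{-\Omega(B)}=o(1)$. By Markov's inequality, we can fix $U$ so that
\[
\Pr_{\mu_s}[w\text{ is not spread}]=o(1)
\]
and the conclusions of Lemmas~\ref{lem:low} and~\ref{lem:high} hold.

Among the indices of degree zero, only the empty one has $\widehat\mu(a)\ne0$, and it contributes $\E_\rho T$. So every ideal tree satisfies
\[
\E_\mu T-\E_\rho T=\sum_{a:\ 1\le|\beta|\le m_0}\widehat\mu(a)\widehat T(a)+\E_\mu T^>=o(1),
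\]
uniformly in $T$. By symmetry, the same holds for $\mu_{-1}$.

Let $F$ map each instance with sign $s$ to $s$. By Lemma~\ref{lem:exact}, $F$ is well defined and $\QE(F)\le t+1$.

Consider a randomized algorithm that makes at most $q/B$ queries. Run it on a random instance with sign $s$: draw $(D,w)$ from $\mu_s$ conditioned on $w$ being spread, and draw $c$ from $\mathcal S_\zeta$. We make three changes, each of which alters the acceptance probability by $o(1)$.
\begin{enumerate}
\item Draw $c$ from $\mathcal S_0$. This is justified by Lemma~\ref{lem:seal}, applied for each fixed $(D,w)$ and each setting of the algorithm's coins.
\item Drop the conditioning on $w$.
\item Draw $(D,w)$ from $\rho$. After the first two changes, $c$ is independent of $(D,w)$, and each bit of $b(w)$ can be computed from $B$ values $[w_i]$. The algorithm is thus a distribution over ideal trees, and the bound above applies.
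\end{enumerate}
The resulting experiment does not depend on $s$. The acceptance probabilities for the two signs therefore differ by $o(1)$, whereas an algorithm with error at most $1/3$ makes them differ by at least $1/3$. Hence
\[
\Rq(F)>q/B\ge M^{1-1/k}/L^{O(k)} .
\]
Given $N$, choose the largest power of four $M$ for which an instance has at most $N$ bits, and pad the input. Then $M=\Omega_k(N/\log^6N)$, and the theorem follows because $k=2t$.
\end{proof}

\end{document}
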